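\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title[Concavity of the determinant]
{On the concavity of the Dirichlet determinant with respect to the position of an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet Laplacian, determinant, zeta function, heat trace, obstacle, Casimir energy, Brunn--Minkowski inequality.}
\subjclass[2020]{58J52, 35P15, 52A40, 60J65}

\begin{document}

\begin{abstract}
An obstacle of arbitrary shape is translated inside a convex domain of $\R^n$. We prove that the logarithm of the regularized determinant of the Dirichlet Laplacian is a strictly concave function of the position of the obstacle. There is exactly one critical position. It is the maximum, and the determinant decreases to zero along every ray issuing from it. No symmetry is assumed. The Casimir energy is strictly concave as well.

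When the obstacle is star-shaped, the spectral zeta function is strictly convex in the position for $0<s\le 1/2$, and so is a time average of the heat trace. The exponent $1/2$ is sharp in the plane.

These statements are shown to come from a Brunn--Minkowski inequality in which the outer domain varies. They prove, in a stronger form, a conjecture of El Soufi and Harrell in the case of the determinant and of the zeta function with $s\le 1/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{1}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, and let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of $-\Delta$ in $\Omega$ with Dirichlet boundary conditions. The heat trace and the zeta function are
$$
Z_\Omega(t)=\sum_{k\ge1}e^{-\lambda_k(\Omega)t},\qquad
\zeta_\Omega(s)=\sum_{k\ge1}\lambda_k(\Omega)^{-s},
$$
for $t>0$ and $\mathrm{Re}\,s>n/2$. If $\partial\Omega$ is smooth, $\zeta_\Omega$ continues meromorphically to the complex plane and is regular at $0$. At a pole, $\zeta_\Omega(s)$ will stand for the finite part. The regularized determinant and the Casimir energy are
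$$
\det(\Omega)=\exp\left(-\zeta_\Omega'(0)\right),\qquad
\mathcal E(\Omega)=\tfrac12\,\zeta_\Omega(-\tfrac12).
$$

\smallskip

The problem of placing a hole so as to optimize a spectral quantity goes back to Hersch \cite{H}, whose work implies that $\lambda_1$ of the region between two circles of given radii is largest when they are concentric. Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{Ke} treated higher dimensions by reflecting the domain in hyperplanes, and El Soufi and Kiwan \cite{EK} applied the same method to obstacles with dihedral symmetry.

El Soufi and Harrell \cite{EH} carried the reflection method over to $Z$, $\zeta$ and $\det$. They solved the problem for a ball inside a ball. For a ball inside a convex domain $D$, they located the positions that minimize $Z$ and $\zeta$, or maximize $\det$, in the \emph{heart} of $D$. This is the part of $D$ that moving hyperplanes cannot reach, and it typically has interior points \cite{BM}. Inside the heart the method gives no information. It does not show that the optimal position is unique, and it does not exclude extrema of the opposite kind. El Soufi and Harrell conjectured that the maximum of $Z$ and of $\zeta$, and the minimum of $\det$, occur only in the limit where the ball touches $\partial D$.

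\smallskip

The same question arises in physics, where $-\nabla\mathcal E$ is the force that a quantum field exerts on a body in a cavity. The sign of the force between mirror-symmetric bodies was determined in \cite{KK}, and the electromagnetic force in a spherical cavity was computed in \cite{ZREJ}. For general shapes, the closest result we know is the Earnshaw-type theorem of Rahi, Kardar and Emig \cite{RKE}. Leaving questions of convergence aside, they show that the energy is a superharmonic function of the position of a body, and their computation applies also to $\log\det$. This controls the trace of the Hessian. It rules out stable equilibria, but it allows saddle points and any number of local maxima.

\smallskip

Our purpose is to show that in a convex domain the whole Hessian has a sign, whatever the shape of the obstacle. By an \emph{obstacle} $K$ we mean the closure of a nonempty bounded open set with smooth boundary. It need not be connected. We call an obstacle \emph{star-shaped} if it is so with respect to one of its interior points. For a bounded convex domain $D$ we set
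$$
D_K=\{x\in\R^n: K+x\subset D\},\qquad \Omega(x)=D\setminus(K+x).
$$
The set $D_K$ of admissible positions is open and convex, and its boundary consists of the positions of contact.

\begin{theorem}\label{place}
Let $D\subset\R^n$ be a smooth bounded convex domain, and let $K$ be an obstacle with $D_K\neq\emptyset$.

\smallskip\noindent
(i) The function $x\mapsto\log\det(\Omega(x))$ is strictly concave on $D_K$, and uniformly concave on compact convex subsets. It tends to $-\infty$ at $\partial D_K$. Hence the determinant has exactly one maximum point and no other critical point, and it decreases strictly to $0$ along every ray issuing from that point.

\smallskip\noindent
(ii) The Casimir energy $x\mapsto\mathcal E(\Omega(x))$ has the same concavity properties and tends to $-\infty$ at $\partial D_K$.

\smallskip\noindent
(iii) Suppose that $K$ is star-shaped, and fix $x_0\in D_K$. For $0<s\le\frac12$ and $T>0$, the functions
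$$
x\mapsto\zeta_{\Omega(x)}(s)
\qquad\text{and}\qquad
x\mapsto\int_0^T\left(Z_{\Omega(x)}(t)-Z_{\Omega(x_0)}(t)\right)\frac{dt}{\sqrt t}
$$
are strictly convex on $D_K$. Each has exactly one minimum point in $D_K$ and no other critical point. Its supremum is approached only as the obstacle comes into contact with $\partial D$.

\smallskip\noindent
(iv) Let $n=2$, $s>\frac12$ and $t>0$. If $K$ is a sufficiently small disk, then neither $\zeta_{\Omega(x)}(s)$ nor $Z_{\Omega(x)}(t)$ is a convex function of $x$.
\end{theorem}

Here $f$ is called uniformly concave if $f+c|x|^2$ is concave for some $c>0$. In physical terms, (ii) says that a Dirichlet body of any shape and of fixed orientation has exactly one equilibrium in a convex cavity, and that this equilibrium is unstable in every direction.

When $K$ is a ball, (i) and (iii) prove the conjecture of \cite{EH} for the determinant and for $\zeta(s)$ with $0<s\le\frac12$. They also exclude local extrema of the wrong kind and show that the optimal position is unique. We do not settle the conjecture for $s>\frac12$, nor for the heat trace at a single time. Part (iv) shows that these cases cannot be reached through convexity.

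\smallskip

Moving the obstacle by $x$ is the same as moving $D$ by $-x$, and translation is a special case of Minkowski combination. To state the general inequality behind Theorem \ref{place}, we write
$$
N_D(t)=Z_D(t)-Z_{D\setminus K}(t)
$$
for the part of the heat trace that is removed by a compact set $K\subset D$.

\begin{definition}
A \emph{weight} is a Borel function $w\ge0$ on $(0,\infty)$, not almost everywhere zero, such that $w(t)\le C(t^k+t^{-k})$ for some $C$ and $k$. It is of \emph{type A} if it is completely monotone, that is, if $w(t)=\int_{[0,\infty)}e^{-mt}\,d\beta(m)$ for a positive measure $\beta$. It is of \emph{type B} if $w(t)/\sqrt t$ is nonincreasing.
\end{definition}

\begin{theorem}\label{BMthm}
Let $K\subset\R^n$ be any compact set, and let $D_0,D_1$ be bounded convex open sets containing $K$. Put $D_\theta=(1-\theta)D_0+\theta D_1$ for $0\le\theta\le1$. Assume either that $w$ is of type A, or that $w$ is of type B and $K$ is star-shaped with respect to one of its points. Then
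\begin{equation}\label{BMw}
\int_0^\infty\Big(N_{D_\theta}(t)-(1-\theta)N_{D_0}(t)-\theta N_{D_1}(t)\Big)\,w(t)\,\frac{dt}t\ \ge\ 0 .
\end{equation}
In particular, for any obstacle $K$, if $D_0$, $D_1$ and $D_\theta$ are smooth, then
\begin{equation}\label{BMdet}
\frac{\det(D_\theta\setminus K)}{\det(D_\theta)}\ \ge\
\left(\frac{\det(D_0\setminus K)}{\det(D_0)}\right)^{1-\theta}
\left(\frac{\det(D_1\setminus K)}{\det(D_1)}\right)^{\theta}.
\end{equation}
\end{theorem}

Brascamp and Lieb \cite{BL} proved that $Z_D(t)$ is log-concave under Minkowski combination, using the fact that the paths lying in a convex domain form a convex set. That argument is not available here, since neither the paths that meet $K$ nor those that avoid it form a convex set.

The two theorems give extremal results of Hersch's type for domains with no hyperplane of symmetry.

\begin{corollary}\label{cor}
(i) In Theorem \ref{place}, suppose that $D$ and $K$ are invariant under a group of linear isometries whose only common fixed point is the origin, for instance that $D=-D$ and $K=-K$. Then the optimal position in (i)--(iii) is $x=0$.

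\smallskip\noindent
(ii) Let $D\subset\R^2$ be a smooth bounded simply connected domain of perimeter $2\pi R$, and let $B\subset D$ be a closed disk of radius $r$. Then
$$
\det(D\setminus B)\le\det\left(\{y\in\R^2: r<|y|<R\}\right),
$$
with equality only if $D$ is a disk concentric with $B$.
\end{corollary}

\begin{remark}
Weights of type A include $e^{-mt}$, which gives $\log\det(-\Delta+m)$, and $t^s$ with $s<0$, which gives $\Gamma(s)\zeta(s)$. They also include the sums over Matsubara frequencies that give the Casimir free energy at positive temperature. Proposition \ref{typeA} below covers all of these.
\end{remark}

The proofs represent heat traces by Brownian loops, as in \cite{LW} and in the worldline approach to the Casimir effect \cite{GLM,Sch}. For type B we fix the shape of a loop and integrate over its size. This device is used in worldline computations, and we observe that the result is convex loop by loop. For type A the individual loops no longer have this property. We replace the obstacle by a potential $V\ge0$ and use the second variation formula
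\begin{equation}\label{second}
\begin{split}
\frac{d^2}{d\theta^2}\int_{D_\theta} fu
={}&-2\int_{D_\theta}\left(|\nabla v|^2+Vv^2\right)\\
&-\int_{\partial D_\theta}\left(H\,(X\cdot\nu)^2+\II(X^T,X^T)\right)u_\nu^2 .
\end{split}
\end{equation}
Here $u$ solves $(-\Delta+V)u=f$ in $D_\theta$ with zero boundary values, and $v=\partial_\theta u$. The vector $X$ is the velocity of the boundary point with a given outer unit normal $\nu$, and $X^T$ is its tangential part. Finally, $\II\ge0$ is the second fundamental form and $H$ is its trace. Second variations of Green's functions of this kind go back to Garabedian and Schiffer \cite{GS}. For $V=0$ and a point source, \eqref{second} gives the convexity of the Robin function, which is known from \cite{CF,CT}. What matters for us is that the sign in \eqref{second} does not depend on the shape of $V$.

\section{Proof of results}\label{2}

We begin by expressing all the spectral quantities through one functional. Let $\mu$ be the measure on continuous loops $\omega:[0,1]\to\R^n$ obtained by writing $\omega=y+\eta$, where $y$ is distributed according to $(4\pi)^{-n/2}dy$ and $\eta$ is a Brownian bridge from $0$ to $0$ with generator $\Delta$. This measure is invariant under the isometries of $\R^n$ and under cyclic shifts of the parameter. It gives positive mass to every nonempty set that is open in the uniform topology. We use the same letter for a loop and for its image.

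For a bounded open set $\Omega$ and a bounded continuous $W\ge0$, the Feynman--Kac formula \cite{Si} and Brownian scaling give
\begin{equation}\label{FK}
\Tr e^{t(\Delta_\Omega-W)}
=\int_{\{\sqrt t\,\omega\subset\Omega\}}
\exp\Big(-t\int_0^1W(\sqrt t\,\omega(\xi))\,d\xi\Big)\,d\mu(\omega).
\end{equation}
In particular $Z_\Omega(t)=\mu\{\sqrt t\,\omega\subset\Omega\}$.

Fix a compact set $K$ and an open ball $U$ centered at the origin, so large that it contains the closures of all the domains under consideration. For an open set $D$ with $K\subset D\subset U$, put
\begin{equation}\label{F}
\begin{split}
F_D(t)&=N_U(t)-N_D(t)\\
&=\mu\{\sqrt t\,\omega\subset U,\ \sqrt t\,\omega\not\subset D,\ \sqrt t\,\omega\text{ meets }K\},
\end{split}
\end{equation}
and
$$
I_w(D)=\int_0^\infty F_D(t)\,w(t)\,\frac{dt}t .
$$
The loops $\sqrt t\,\omega$ counted in \eqref{F} have diameter at least $\dist(K,\partial D)$. For each $\delta>0$ we have
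\begin{equation}\label{dom}
\mu\{\sqrt t\,\omega\subset U,\ \diam(\sqrt t\,\omega)\ge\delta\}\le Ce^{-c(t+1/t)} .
\end{equation}
For $t\le1$ this follows from the Gaussian tail of $\diam\eta$, and for $t\ge1$ the left side is at most $Z_U(t)$. Thus $0\le I_w(D)<\infty$, and $I_w$ is nonincreasing with respect to inclusion. The bound \eqref{dom} will also justify our uses of dominated convergence. Inequality \eqref{BMw} is equivalent to
\begin{equation}\label{Iconv}
I_w(D_\theta)\le(1-\theta)I_w(D_0)+\theta I_w(D_1).
\end{equation}

Suppose now that $K$ is an obstacle and $D$ is smooth. For $\mathrm{Re}\,s>n/2$,
$$
\zeta_{D\setminus K}(s)-\zeta_D(s)-\zeta_{U\setminus K}(s)+\zeta_U(s)
=\frac1{\Gamma(s)}\int_0^\infty F_D(t)\,t^{s-1}dt .
$$
The right side is entire by \eqref{dom}, so the identity holds for all $s$. Differentiating it at $s=0$ gives
\begin{equation}\label{ratio}
\log\frac{\det(D\setminus K)}{\det(D)}=\log\frac{\det(U\setminus K)}{\det(U)}-I_1(D).
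\end{equation}
The set $\Omega(x)$ is a translate of $(D-x)\setminus K$, and the spectrum of $D-x$ does not depend on $x$. Therefore, writing $\equiv$ for equality up to a term independent of $x$, we have
\begin{equation}\label{dict}
\begin{aligned}
Z_{\Omega(x)}(t)&\equiv F_{D-x}(t),&
\zeta_{\Omega(x)}(s)&\equiv\frac{I_{t^s}(D-x)}{\Gamma(s)},\\
\log\det(\Omega(x))&\equiv-I_1(D-x),\qquad&
\mathcal E(\Omega(x))&\equiv-\frac{I_{t^{-1/2}}(D-x)}{4\sqrt\pi}.
\end{aligned}
\end{equation}

\smallskip

The theorems rest on three propositions. The first says that the Green operator, regarded as a quadratic form on sources away from the boundary, is a concave function of the domain. Call a pair $D_0,D_1$ of smooth bounded convex domains \emph{regular} if either $D_1=D_0+e$ for some vector $e$, or both boundaries have positive Gauss curvature.

\begin{proposition}\label{green}
Let $D_0,D_1$ be a regular pair, let $V\ge0$ be smooth on $\R^n$, and let $f\in C_c^\infty(D_0\cap D_1)$. Let $u=u_\theta$ be the solution of
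$$
(-\Delta+V)u=f\ \text{ in }D_\theta,\qquad u=0\ \text{ on }\partial D_\theta .
$$
Then $E(\theta)=\int fu_\theta$ satisfies \eqref{second}. In particular, $E$ is concave on $[0,1]$.
\end{proposition}

\begin{proof}
Note that $D_0\cap D_1\subset D_\theta$. The boundary $\partial D_\theta$ is smoothly parametrized by $y+\theta X(y)$, $y\in\partial D_0$. For translates, $X=e$. In the case of positive curvature, $y+X(y)$ is the point of $\partial D_1$ whose normal is $\nu(y)$; see \cite[\S2.5]{Schn}. In both cases $X$ and $\nu$ are constant along each trajectory, and hence so is $\varphi=X\cdot\nu$. Moreover, the tangential derivatives of $X$ are tangent to the boundary. Consequently, on $\partial D_\theta$,
\begin{equation}\label{gradphi}
X^T\cdot\nabla_T\varphi=\II(X^T,X^T),
\end{equation}
where $\nabla_T$ is the tangential gradient.

The solution $u_\theta$ depends smoothly on $\theta$, up to the boundary (see \cite{Hen}). Differentiating the equation and the boundary condition, we find that $v=\partial_\theta u$ satisfies
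$$
(-\Delta+V)v=0\ \text{ in }D_\theta,\qquad v=-\varphi u_\nu\ \text{ on }\partial D_\theta .
$$
Green's identity then gives Hadamard's formula
$$
E'(\theta)=\int_{D_\theta}fv=-\int_{\partial D_\theta}vu_\nu
=\int_{\partial D_\theta}\varphi\,|\nabla u|^2 .
$$

We differentiate the last integral along the trajectories. On $\partial D_\theta$ we have $u=0$ and $f=0$, so that $\Delta u=0$ and $u_{\nu\nu}=-Hu_\nu$. The derivative of $|\nabla u|^2$ is therefore
$$
2\nabla u\cdot\nabla v+X\cdot\nabla|\nabla u|^2
=2u_\nu v_\nu-2H\varphi u_\nu^2+X^T\cdot\nabla_T(u_\nu^2).
$$
The logarithmic derivative of the area element is $H\varphi+\mathrm{div}_TX^T$. Hence
\begin{align*}
E''(\theta)&=\int_{\partial D_\theta}\varphi\left(2u_\nu v_\nu-H\varphi u_\nu^2+\mathrm{div}_T(u_\nu^2X^T)\right)\\
&=-2\int_{\partial D_\theta}vv_\nu-\int_{\partial D_\theta}\left(H\varphi^2+X^T\cdot\nabla_T\varphi\right)u_\nu^2 .
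\end{align*}
The equation for $v$ gives $\int_{\partial D_\theta}vv_\nu=\int_{D_\theta}(|\nabla v|^2+Vv^2)$. Together with \eqref{gradphi}, this proves \eqref{second}.
\end{proof}

\begin{proposition}\label{typeA}
Let $w$ be of type A. Then \eqref{Iconv} holds for every compact set $K$. If $D$ and $K$ are as in Theorem \ref{place}, the function $x\mapsto I_w(D-x)$ is uniformly convex on compact convex subsets of $D_K$ and tends to $+\infty$ at $\partial D_K$.
\end{proposition}

\begin{proof}
\textit{Claim 1}: Inequality \eqref{Iconv} holds.

By Tonelli's theorem, $I_w=\int I_{e^{-mt}}\,d\beta(m)$. We may therefore take $w(t)=e^{-mt}$ with $m\ge0$. Assume first that the pair $D_0,D_1$ is regular. Let $K_\varepsilon$ be the open $\varepsilon$-neighborhood of $K$, with $\varepsilon$ so small that its closure lies in $D_0\cap D_1$. Choose a smooth function $W$ such that
$$
0\le W\le1,\qquad W=1\text{ on }K,\qquad\{W>0\}=K_\varepsilon .
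$$
For $\alpha\ge0$, let $p^{\Omega,\alpha}_t$ be the Dirichlet heat kernel of $-\Delta+\alpha W$ in $\Omega$, and put
$$
R^\alpha_\theta(y,z)=\int_0^\infty e^{-mt}\left(p_t^{U,\alpha}(y,z)-p_t^{D_\theta,\alpha}(y,z)\right)dt .
$$
By the Feynman--Kac formula, the difference of heat kernels lies between $0$ and its value for $\alpha=0$. That value is $O(e^{-c(t+1/t)})$, locally uniformly in $D_\theta\times D_\theta$. So $R^\alpha_\theta$ is continuous there, including on the diagonal.

For $f\in C_c^\infty(D_0\cap D_1)$ we have
\begin{equation}\label{Rff}
\iint R^\alpha_\theta(y,z)f(y)f(z)\,dy\,dz
=\left\langle f,(-\Delta_U+V)^{-1}f\right\rangle-E(\theta),
\end{equation}
where $V=m+\alpha W$ and $E$ is as in Proposition \ref{green}. The right side is convex in $\theta$. Letting $f$ run through an approximate identity at $y$, we conclude that $R^\alpha_\theta(y,y)$ is convex in $\theta$ for every $y\in D_0\cap D_1$.

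Next we integrate over the coupling constant. By Duhamel's formula,
$$
-\partial_\alpha\Tr e^{t(\Delta_\Omega-\alpha W)}=t\int W(y)\,p_t^{\Omega,\alpha}(y,y)\,dy .
$$
Apply this to $\Omega=U$ and to $\Omega=D_\theta$, subtract, and integrate against $e^{-mt}\,d\alpha\,dt/t$. Using \eqref{FK}, we obtain for every $\Lambda>0$
\begin{equation}\label{coupling}
\begin{split}
&\int_0^\Lambda\!\!\int W(y)R^\alpha_\theta(y,y)\,dy\,d\alpha\\
&\quad=\int_0^\infty\!\!\int_{\{\sqrt t\,\omega\subset U,\ \sqrt t\,\omega\not\subset D_\theta\}}
\left(1-e^{-\Lambda t\int_0^1W(\sqrt t\,\omega)}\right)d\mu\ e^{-mt}\frac{dt}t .
\end{split}
\end{equation}
The left side is convex in $\theta$. As $\Lambda\to\infty$, the expression in parentheses increases to the indicator of the event that $\sqrt t\,\omega$ meets $K_\varepsilon$. As $\varepsilon\to0$, this event decreases to the event that $\sqrt t\,\omega$ meets $K$, because loops are compact. By \eqref{dom} we may pass to these two limits in turn. So $I_w(D_\theta)$ is convex in $\theta$.

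For general $D_0,D_1$, choose smooth convex domains $D_i^k\subset D_i$ of positive Gauss curvature that converge to $D_i$ in the Hausdorff distance \cite{Schn}. Then $D^k_\theta\subset D_\theta$, and every compact subset of $D_\theta$ lies in $D^k_\theta$ for large $k$. By \eqref{F} and dominated convergence, $I_w(D^k_\theta)\to I_w(D_\theta)$. This proves the claim.

\medskip

\textit{Claim 2}: In the setting of Theorem \ref{place}, $I_w(D-x)$ is uniformly convex on each compact convex set $Q\subset D_K$.

Fix $m_0$ with $\beta([0,m_0])>0$. In view of Claim 1, it suffices to treat $w=e^{-mt}$, with a constant that is uniform for $0\le m\le m_0$. Let $x_0,x_1\in Q$, and set $D_i=D-x_i$ and $e=x_0-x_1$. Fix $\varepsilon_0>0$ such that $\overline{K_{\varepsilon_0}}+Q\subset D$, and take $\varepsilon<\varepsilon_0$ in the preceding argument.

Suppose that $\alpha\le1$, and that $f\ge0$ is supported in $K_{\varepsilon_0}$ and has integral $1$. Then $V\le m_0+1$. By the maximum principle, $u_\theta$ is at least the solution with the constant potential $m_0+1$. The Poisson kernel of $-\Delta+m_0+1$ in $D$ is continuous and positive on the compact set $(\overline{K_{\varepsilon_0}}+Q)\times\partial D$. Hence $|u_\nu|\ge c_1>0$ on $\partial D_\theta$, where $c_1$ depends only on $D$, $K$, $Q$, $\varepsilon_0$ and $m_0$. Now \eqref{second} gives
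$$
E''(\theta)\le-c_1^2\int_{\partial D}H\,(e\cdot\nu)^2\le-2c_2|e|^2
$$
for some $c_2>0$. To see that the quadratic form in the middle is definite, note that the integral of $(e\cdot\nu)^2$ against the Gauss curvature equals $\int_{S^{n-1}}(e\cdot\nu)^2$, and that $H>0$ wherever the Gauss curvature is positive.

It follows from \eqref{Rff} that $R^\alpha_\theta(y,y)-c_2|e|^2\theta^2$ is convex in $\theta$ for $y\in K$ and $\alpha\le1$. Thus, for $\Lambda\ge1$, the function \eqref{coupling} remains convex after subtracting $c_2|K||e|^2\theta^2$. The constant does not depend on $\Lambda$ or $\varepsilon$, so the same is true of $I_w(D_\theta)$.

\medskip

\textit{Claim 3}: $I_w(D-x)\to\infty$ as $\delta=\dist(K+x,\partial D)\to0$.

Choose $p\in K$ and $q\in\partial(D-x)$ with $|p-q|=\delta$. Since $\partial K$ is smooth, there is $\rho>0$ such that every point of $K$ belongs to a closed ball of radius $\rho$ contained in $K$. Let $\delta\le\sqrt t\le\rho$. Then $K$ contains a ball of radius $\sqrt t$ centered within $\sqrt t$ of $p$. By convexity, the complement of $D-x$ contains a ball of radius $\sqrt t$ centered within $\sqrt t$ of $q$. The two centers are at most $3\sqrt t$ apart.

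Consider the loops with $\diam\omega\le10$ for which $\sqrt t\,\omega(0)$ lies in the first ball and $\sqrt t\,\omega(\frac12)$ lies in the second. Their measure is at least a constant $c>0$ depending only on $n$. If $\rho$ is chosen small enough, they all satisfy $\sqrt t\,\omega\subset U$. So $F_{D-x}(t)\ge c$ for $\delta^2\le t\le\rho^2$. Since $w$ is positive and nonincreasing,
$$
I_w(D-x)\ge2c\,w(\rho^2)\log(\rho/\delta).
$$
This completes the proof.
\end{proof}

\begin{proposition}\label{typeB}
Let $w$ be of type B, and let the compact set $K$ be star-shaped with respect to the origin. Then \eqref{Iconv} holds. If $D$ and $K$ are as in Theorem \ref{place} and $0\in\mathrm{int}\,K$, the function $x\mapsto I_w(D-x)$ is strictly convex on $D_K$ and attains its minimum there.
\end{proposition}

\begin{proof}
\textit{Claim 1}: Inequality \eqref{Iconv} holds.

Put $\psi(\sigma)=2w(\sigma^2)/\sigma$. This function is nonincreasing, and it is positive near $0$. For a nonconstant loop $\omega$ and a bounded convex open set $D\supset K$, define
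\begin{gather*}
a=\sup\{\sigma\ge0:\sigma\omega\text{ meets }K\},\qquad
b(D)=\sup\{\sigma\ge0:\sigma\omega\subset D\},\\
\ell(D)=\min\left(a,b(D)\right).
\end{gather*}
Both $K$ and $D$ are star-shaped with respect to $0$, so both sets of $\sigma$ are intervals starting at $0$. Substituting $t=\sigma^2$ and using Tonelli's theorem, we get
\begin{equation}\label{ray}
I_w(D)=\int\left(\int_{\ell(D)}^{\ell(U)}\psi(\sigma)\,d\sigma\right)d\mu(\omega).
\end{equation}

If $\sigma_0\omega\subset D_0$ and $\sigma_1\omega\subset D_1$, then $((1-\theta)\sigma_0+\theta\sigma_1)\omega\subset D_\theta$. Hence $b(D_\theta)\ge(1-\theta)b(D_0)+\theta b(D_1)$. The same inequality holds for $\ell$, because $a$ does not depend on the domain. The inner integral in \eqref{ray} is a convex nonincreasing function of its lower limit. It therefore satisfies \eqref{Iconv} for each loop, and the claim follows by integration.

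\medskip

\textit{Claim 2}: In the setting of Theorem \ref{place}, $I_w(D-x)$ is strictly convex.

Let $D_i=D-x_i$ with $x_0\ne x_1$, and let $0<\theta<1$. Since $D$ is bounded, $D_\theta$ is contained in neither $\overline{D_0}$ nor $\overline{D_1}$. Fix $\sigma$ with $\psi(\sigma)>0$. Consider the loops for which $\sigma\omega$ lies in $D_\theta$ and meets each of the sets $\mathrm{int}\,K$, $D_\theta\setminus\overline{D_0}$ and $D_\theta\setminus\overline{D_1}$. They form a nonempty open set, which has positive measure. For these loops, $\ell(D_\theta)>\sigma>\max(\ell(D_0),\ell(D_1))$, so the inner integral in \eqref{ray} satisfies \eqref{Iconv} strictly.

\medskip

\textit{Claim 3}: Let $x_0\in D_K$ and $x_1\in\partial D_K$. Set $D(\tau)=D-x_1-\tau(x_0-x_1)$ and $j(\tau)=I_w(D(\tau))$. Then $j$ is strictly decreasing for small $\tau>0$.

We have $K\subset\overline{D(0)}$, and there is a point $p\in K\cap\partial D(0)$. The boundaries of $K$ and $D(0)$ are tangent at $p$, with a common outer normal $\nu$. Both $0$ and $p+x_0-x_1$ belong to $D(0)$, so
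$$
p\cdot\nu>0,\qquad\gamma:=(x_1-x_0)\cdot\nu>0 .
$$
In the coordinates $y=p+\varepsilon z$, with $z$ in a bounded set, $K$ is described by $z\cdot\nu\le O(\varepsilon)$. For $k=1,2,3$, the domain $D(k\varepsilon)$ is described by $z\cdot\nu<k\gamma+O(\varepsilon)$.

Let $\mathcal A$ be the nonempty open set of loops $z$ such that
$$
\max|z|<2\gamma,\qquad
-\tfrac14\gamma<\min z\cdot\nu<-\tfrac18\gamma,\qquad
\tfrac54\gamma<\max z\cdot\nu<\tfrac32\gamma .
$$
For all small $\varepsilon$ and all $z\in\mathcal A$, the loop $p+\varepsilon z$ meets $K$ and is not contained in $D(\varepsilon)$. Put $\kappa=\gamma/(3p\cdot\nu)$ and dilate this loop:
$$
(1+\kappa\varepsilon)(p+\varepsilon z)=p+\varepsilon(z+\kappa p)+O(\varepsilon^2).
$$
Since $\frac1{12}\gamma<(z+\kappa p)\cdot\nu<\frac{11}6\gamma$, the dilated loop misses $K$ and lies in both $D(2\varepsilon)$ and $D(3\varepsilon)$. It follows that whenever $\sigma\omega\in p+\varepsilon\mathcal A$,
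\begin{equation}\label{good}
\ell(D(\varepsilon))\le\sigma\le a=\ell(D(2\varepsilon))=\ell(D(3\varepsilon)).
\end{equation}

By \eqref{ray}, the second difference $j(\varepsilon)-2j(2\varepsilon)+j(3\varepsilon)$ is the $\mu$-integral of
$$
\int_{\ell(D(\varepsilon))}^{\ell(D(2\varepsilon))}\psi-\int_{\ell(D(2\varepsilon))}^{\ell(D(3\varepsilon))}\psi .
$$
By Claim 1 this expression is nonnegative for every loop. By \eqref{good} it is at least the integral of $\psi$ over $\{\sigma:\sigma\omega\in p+\varepsilon\mathcal A\}$. Using the translation invariance of $\mu$, and keeping only $\sigma=\varepsilon\rho$ with $1\le\rho\le2$, we obtain for small $\varepsilon$
$$
j(\varepsilon)-2j(2\varepsilon)+j(3\varepsilon)
\ge\varepsilon\,\psi(2\varepsilon)\int_1^2\mu\{\rho\,\omega\in\mathcal A\}\,d\rho\ \ge\ c\,\varepsilon ,
$$
with $c>0$ independent of $\varepsilon$. The right derivative of the convex function $j$ thus satisfies $j'(3\varepsilon)-j'(\varepsilon)\ge c$. Summing over $\varepsilon=3^{-k}$ shows that $j'(\tau)\to-\infty$ as $\tau\to0$, which proves the claim.

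\medskip

Finally, suppose that a minimizing sequence for $I_w(D-x)$ converged to a point $x_1\in\partial D_K$. By convexity and interior continuity, we would have $j(\tau)\le(1-\tau)\inf_xI_w(D-x)+\tau j(1)$. Then $j(\tau)$ would tend to the infimum as $\tau\to0$, contrary to Claim 3. So the minimum is attained in $D_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BMthm}]
Inequality \eqref{BMw} is \eqref{Iconv}, which was proved in Propositions \ref{typeA} and \ref{typeB}. In the star-shaped case we first move the center of $K$ to the origin. Taking $w=1$ and using \eqref{ratio} gives \eqref{BMdet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{place}]
The weights $1$ and $t^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-mt}m^{-1/2}dm$ are of type A. So (i) and (ii) follow from \eqref{dict} and Proposition \ref{typeA}. The weights $t^s$ with $0<s\le\frac12$ and $\sqrt t\,\mathbf 1_{(0,T]}(t)$ are of type B. So (iii) follows from \eqref{dict} and Proposition \ref{typeB}.

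\smallskip

It remains to prove (iv). Let $K$ be the closed disk of radius $r$ centered at $0$, and write $S_r(\omega)$ for the closed $r$-neighborhood of a path $\omega$. We use the following fact about the planar Wiener sausage \cite[Chapter VI]{LG}: for Brownian motion with generator $\Delta$ run for a time $\tau$, the quantity $|\log r|\,|S_r|$ converges in $L^2$ to $2\pi\tau$ as $r\to0$.

On any arc of the parameter circle of length at most $\frac34$, the increments of the bridge $\eta$ have a bounded density with respect to those of Brownian motion. So the same limit holds for such arcs. Cut the circle into $k\ge4$ equal arcs. Any two of them lie in a union of consecutive arcs of total length at most $\frac34$. Since the limit is additive, the overlap of their sausages has area $o(1/|\log r|)$ in $L^2$. Letting $r\to0$ and then $k\to\infty$, we find for $g\in C_c(\R^2)$, $t>0$ and $\omega=y+\eta$ that
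\begin{equation}\label{sausage}
|\log r|\int_{S_r(\sqrt t\,\omega)}g\ \longrightarrow\ 2\pi t\int_0^1g(\sqrt t\,\omega(\xi))\,d\xi
\end{equation}
in probability. By scaling and a covering argument, $|S_r(\sqrt t\,\eta)|\le C(1+t)|S_r(\eta)|$. So the left side of \eqref{sausage} is bounded in $L^2$ by $C(1+t)$, uniformly for small $r$.

Now take $g=\partial_e^2\chi$, where $e$ is a unit vector and $0\le\chi\in C_c^\infty(D)$. A loop meets $K+x$ exactly when $x$ belongs to its sausage. Since $\int g=0$ and $\mu$ is translation invariant, for small $r$ we have
\begin{align*}
\int g(x)Z_{\Omega(x)}(t)\,dx
&=-\int_{\{\sqrt t\,\omega\subset D\}}\Big(\int_{S_r(\sqrt t\,\omega)}g\Big)d\mu\\
&=\int_{\{\sqrt t\,\omega\not\subset D\}}\Big(\int_{S_r(\sqrt t\,\omega)}g\Big)d\mu .
\end{align*}
Multiply by $|\log r|$. By \eqref{sausage} and cyclic invariance, the first expression converges to $-2\pi t\int g(x)p_t(x,x)\,dx$, where $p_t$ is the Dirichlet heat kernel of $D$. The convergence is dominated by $Ce^{-c(t+1/t)}$. To see this, apply the Cauchy--Schwarz inequality to the first expression when $t\ge1$, and to the second when $t\le1$. In the second expression, only loops that join the $r$-neighborhood of the support of $g$ to $\partial D$ contribute.

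Suppose that $\zeta_{\Omega(x)}(s)$ is convex in $x$ for a sequence of radii $r\to0$. Then $\int g(x)\zeta_{\Omega(x)}(s)\,dx\ge0$ along this sequence. By \eqref{dict} and dominated convergence, $\int gP_s\le0$, where
$$
P_s(x)=\int_0^\infty t^sp_t(x,x)\,dt .
$$
As $e$ and $\chi$ are arbitrary, the positive continuous function $P_s$ is concave on $D$.

Let $d=\dist(x,\partial D)$, and fix $\sigma$ with $\frac12<\sigma<\min(s,1)$. Comparison with a supporting half-plane gives
$$
p_t(x,x)\le\frac{1-e^{-d^2/t}}{4\pi t}\le\frac{d^{2\sigma}}{4\pi t^{1+\sigma}} .
$$
Also $p_t(x,x)\le e^{-\lambda_1(D)(t-1)}p_1(x,x)$ for $t\ge1$. Hence $P_s(x)\le Cd^{2\sigma}=o(d)$ near $\partial D$. This is impossible, since a positive concave function cannot vanish faster than linearly along a segment ending on the boundary. The same argument, with $p_t(x,x)$ in place of $P_s(x)$, applies to $Z_{\Omega(x)}(t)$.
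\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), each of the functions is invariant under the group. Its unique optimal point is therefore fixed by the group.

For (ii), let $K=B$ be centered at the origin, and write $B_\rho$ for the open disk of radius $\rho$ about the origin. The convex hull $D'$ of $D$ has perimeter $2\pi R'\le2\pi R$, and $I_1(D')\le I_1(D)$. Let $D^k$ be the Minkowski mean of the $k$ rotations of $D'$ through the multiples of $2\pi/k$. By \eqref{Iconv} and rotation invariance, $I_1(D^k)\le I_1(D')$. The support function of $D^k$ converges uniformly to the mean of the support function of $D'$, which equals $R'$ by Cauchy's formula. So for each $\varepsilon>0$ we have $D^k\subset B_{R+\varepsilon}$ when $k$ is large, and hence $I_1(B_{R+\varepsilon})\le I_1(D)$. Formula \eqref{ray} shows that $I_1(B_{R+\varepsilon})\to I_1(B_R)$ as $\varepsilon\to0$. By \eqref{ratio},
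$$
\frac{\det(D\setminus B)}{\det(D)}\le\frac{\det(B_R\setminus B)}{\det(B_R)} .
$$
Osgood, Phillips and Sarnak \cite{OPS} proved that the disk is the unique maximizer of the determinant among smooth simply connected plane domains of given perimeter. Thus $\det(D)\le\det(B_R)$, and the stated inequality follows. If equality holds, then $D$ is a disk, and by (i) it is concentric with $B$.
\end{proof}

\end{document}
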